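# Heat kernels of nonlocal operators on a weighted heat space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anghel proved that the heat kernel of $\Delta^{1/2}$ on a closed manifold is polyhomogeneous on a blown-up heat space, and conjectured the same for $\Delta^r$, $0<r<1$. We prove the conjecture as a special case of a structure theorem. The theorem covers elliptic pseudodifferential systems of any real order $m>0$ whose principal symbol has spectrum in the open right half-plane. It also covers all positive real powers of non-negative Rockland operators on filtered manifolds. For $\Delta^r$ we compute the singular part explicitly, give a necessary and sufficient condition for logarithms to occur, and prove that the index set and the weight of the blow-up are optimal.

## 1. Introduction

Let $M$ be a closed $n$-manifold with a smooth positive density and a Hermitian bundle $E$. Kernels are sections of $E\boxtimes E^*$, which we omit from the notation. Write $h(t,x,y)$ for the kernel of $e^{-tP}$, and put
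$$D=\{t=0,\ x=y\},\qquad \mathbb N=\{1,2,\dots\},\qquad \mathbb N_0=\mathbb N\cup\{0\}.$$

### Previous results

* Expansions of $h(t,x,x)$ are due to Duistermaat–Guillemin [DG] and Grubb [G, §4.2] for elliptic pseudodifferential operators. Bär–Moroianu [BM] and Anghel [A] made them explicit for powers of a generalized Laplacian $\Delta$, and gave separate expansions away from the diagonal.
* For $P=\Delta^{1/2}$, Anghel [A] proved that $h\in\rho^{-n}\omega_0C^\infty+\rho\log\rho\cdot\omega_0C^\infty$ on the standard blow-up of $D$, with no logarithm for even $n$. She conjectured polyhomogeneity for every $r\in(0,1)$ on a "transcendental" blow-up depending on $r$.
* For classical sectorially elliptic systems of order $m>0$, Gimperlein–Grubb [GG] proved $|h|\le Ct\,(d(x,y)+t^{1/m})^{-n-m}$ for bounded $t$. They also estimated derivatives of $h$ and the contributions of the individual terms of the symbol expansion.
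* The paper [GG] points out the relation of $e^{-tP}$ to Poisson operators in Boutet de Monvel's calculus. The kernels of classical Poisson operators are described by Engliš [E, Theorem 8]. We therefore regard the structure of $h$ for classical $P$ of order one as essentially known.
* Dave–Haller [DH] obtained the heat expansion of Rockland *differential* operators on filtered manifolds. They note that their method does not seem to extend to pseudodifferential generators.

### The operators

We treat two classes.

**(E)** Let $\Lambda\subset[0,\infty)$ be locally finite, closed under addition, and contain $\mathbb N_0$. The operator $P$ is pseudodifferential of real order $m>0$, with local symbols $p\sim\sum_{\gamma\in\Lambda}p_{m-\gamma}$, where $p_{m-\gamma}$ is homogeneous of degree $m-\gamma$ in $\xi$. All eigenvalues of $p_m(x,\xi)$, $\xi\ne0$, have positive real part. We put $w_1=\dots=w_n=1$.

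No self-adjointness is assumed. The classical case $\Lambda=\mathbb N_0$ includes $\Delta^r$ for all $r>0$, by [S]. Other choices of $\Lambda$ admit $\Delta^r+V$ and $\Delta^r+\Delta^{r'}$.

**(R)** The manifold $M$ is filtered and $P=A^r$ with $r>0$. Here $A$ is a formally self-adjoint, non-negative Rockland differential operator of Heisenberg order $\nu>0$, as in [DH]. We put $m=r\nu$ and $\Lambda=\mathbb N_0$, and let $w_1,\dots,w_n\in\mathbb N$ be the weights of the filtration. Examples of $A$ are sub-Laplacians on equiregular sub-Riemannian manifolds.

In both cases let $Q=\sum w_i$.

### The heat space

Near the diagonal, fix exponential coordinates $(x,z)$. In case (E), $z\in T_xM$. In case (R), $z$ lies in the graded tangent space at $x$, as in [DH, §3]. Use a graded orthonormal frame to identify this space with $\mathbb R^n$. On $H=[0,\infty)\times\mathbb R^n$ set
$$\delta_\lambda(t,z)=(\lambda^mt,\lambda^{w_1}z_1,\dots,\lambda^{w_n}z_n).$$
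The monomial $t^kz^\alpha$ has *weight* $mk+[\alpha]$, where $[\alpha]=\sum w_i\alpha_i$.

Each nonzero $\zeta=(t,z)\in H$ is uniquely $\delta_\rho\omega$, with $\rho>0$ and $\omega=(\omega_0,\omega')$ in the unit hemisphere $\{\omega_0\ge0\}$. The **heat space** $X_m$ is obtained from $[0,\infty)\times M^2$ by replacing $D$ with the front face $\mathrm{ff}=\{\rho=0\}$ and declaring $(\rho,\omega,x)$ to be smooth coordinates. Extend $\rho$ to a smooth positive function off $D$. Then $\omega_0=t/\rho^m$ defines the other boundary face, $\mathrm{lb}$. In case (E), $X_1$ is Anghel's space.

Let $\mathcal O^N$ consist of the smooth sections on $X_m\setminus\mathrm{ff}$ all of whose derivatives by $\rho\partial_\rho,\partial_\omega,\partial_x$ are $O(\rho^N)$ as $\rho\to0$. The vector fields $\rho^m\partial_t,\ \rho^{w_i}\partial_{z_i}$ form a dilation-invariant frame on $H\setminus0$. Hence $R\in\mathcal O^N$ if and only if
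$$\partial_t^k\partial_z^\alpha\partial_x^\beta R=O(\rho^{N-mk-[\alpha]})\quad\text{for all }k,\alpha,\beta.\tag{1}$$

A section has *index set $\mathcal I$ at* ff if there are $f_{\sigma,p}\in C^\infty(\mathrm{ff})$ such that, for every $N$, it differs from
$$\sum_{(\sigma,p)\in\mathcal I,\ \sigma\le N}\rho^\sigma(\log\rho)^pf_{\sigma,p}$$
by an element of $\mathcal O^N$. As usual, index sets are closed under increasing $\sigma$ by one and under decreasing $p$. The definition requires smoothness at lb uniformly up to the corner, so such a section is polyhomogeneous conormal on $X_m$.

Let $\mathcal A_\Lambda$ denote the sections with index set $\Lambda\times\{0\}$. In particular $\mathcal A_{\mathbb N_0}=C^\infty(X_m)$. We call a section *flat* along a set if it vanishes there to infinite order.

### New results

**Theorem 1.** *For $P$ in class* (E) *or* (R),
$$h=\rho^{-Q}\omega_0F+L\log\rho+G,\qquad F\in\mathcal A_\Lambda,\qquad L,G\in t\,C^\infty([0,\infty)\times M^2).\tag{2}$$
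*The Taylor series of $L$ at $D$ contains only monomials whose weight lies in $\Lambda-Q$.*

*Consequently $h$ is polyhomogeneous conormal on $X_m$. Its index set at* lb *is $\mathbb N\times\{0\}$. With $\Sigma=m\mathbb N+\mathbb N_0$, its index set at* ff *is*
$$\big(((\Lambda-Q)\cup\Sigma)\times\{0\}\big)\ \cup\ \big(((\Lambda-Q)\cap\Sigma)\times\{1\}\big).$$

*In case* (E), *in a chart with $z=x-y$ and with kernels taken relative to Lebesgue measure, the Taylor series of $L$ is*
$$L\sim-\frac1{(2\pi)^n}\sum_{k\ge1}\sum_\alpha\frac{(-t)^k(iz)^\alpha}{k!\,\alpha!}\int_{|\xi|=1}\xi^\alpha\,\sigma_{-n-|\alpha|}(P^k)(x,\xi)\,dS(\xi).\tag{3}$$
*Here $\sigma_\mu$ is the symbol component of degree $\mu$, or zero if there is none.*

Taking $P=\Delta^r$ proves Anghel's conjecture, with heat space $X_{2r}$.

In that case we can say more. Let $\Delta\ge0$ be a self-adjoint generalized Laplacian, let $d=d(x,y)$ be the Riemannian distance, and write its heat expansion near the diagonal as
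$$e^{-s\Delta}(x,y)\sim(4\pi s)^{-n/2}e^{-d^2/4s}\sum_{j\ge0}s^ju_j(x,y).\tag{4}$$
For $0<r<1$ define
$$W(\tau)=\sum_{k\ge1}\frac{(-\tau)^k}{k!\,\Gamma(-rk)},\qquad V_J=\sum_{i\ge0}\frac{(-d^2/4)^i}{i!}\,u_{J+i}.$$
The function $W$ is entire, and $V_J$ is understood as a Taylor series along the diagonal. Call $(n,r)$ *resonant* if $n$ is odd and $r=a/b$ in lowest terms with $b$ even.

**Theorem 2.** *Let $P=\Delta^r$ with $0<r<1$.*

**(a)** *In* (2) *one can take $\omega_0F\sim\sum_j\rho^{2j}f_j(\omega)u_j(x,y)$, where $f_j$ is the Hadamard finite part*
$$f_j(\omega)=\frac2{(4\pi)^{n/2}}\ \mathrm{f.p.}\!\int_0^\infty\sigma^{n-2j}\,W(\sigma^{2r}\omega_0)\,e^{-\sigma^2|\omega'|^2/4}\,\frac{d\sigma}\sigma .$$
*Moreover,*
$$L\sim-\frac2{(4\pi)^{n/2}}\sum_{k\ge1,\ rk+n/2\in\mathbb N}\frac{(-t)^k}{k!\,\Gamma(-rk)}\,V_{rk+n/2}.\tag{5}$$

**(b)** *The expansion of $h$ at* ff *contains a logarithm if and only if $(n,r)$ is resonant and $u_{(n+a)/2}$ is not flat along the diagonal.*

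**(c)** *The kernel $h$ has the index set*
$$\{(j-n,0):j\in\mathbb N_0\}\ \cup\ \{(2rk+j,0):k\in\mathbb N,\ j\in\mathbb N_0\}$$
*at* ff, *together with $\{(a+j,1):j\in\mathbb N_0\}$ in the resonant case. For every $\Delta$ and all but countably many $c>0$, no smaller index set works for $(\Delta+c)^r$.*

**(d)** *For $\mu>0$, the kernel $h$ is polyhomogeneous on $X_\mu$ only if $\mu=2r$.*

The proofs write $h$ as a superposition of dilated Schwartz functions on the half-space $H$. Such superpositions, and the way they produce logarithms, are familiar for pseudodifferential kernels [BG, DS]. Here they are applied jointly in $(t,z)$, which gives uniform control at the corner of $X_m$.

## 2. Integrals over scales

Let $\mathcal S(H)$ be the Schwartz functions on $H$, smooth up to $t=0$. For $\phi\in\mathcal S(H)$ and $\kappa\in\mathbb R$ put
$$I_\kappa\phi(\zeta)=\int_0^1\lambda^\kappa\phi(\delta_{1/\lambda}\zeta)\,\frac{d\lambda}\lambda=\int_1^\infty\sigma^{-\kappa}\phi(\delta_\sigma\zeta)\,\frac{d\sigma}\sigma .$$
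This function is smooth on $H\setminus0$. Let $\phi_{[\mu]}$ be the sum of the terms of weight $\mu$ in the Taylor series of $\phi$ at $0$.

**Lemma 3.** *We have*
$$I_\kappa\phi=\rho^\kappa f(\omega)-\phi_{[\kappa]}\log\rho\mod C^\infty(H),$$
*where $f(\omega)=\mathrm{f.p.}\int_0^\infty\sigma^{-\kappa}\phi(\delta_\sigma\omega)\,d\sigma/\sigma$ is smooth on the closed hemisphere. All terms depend smoothly on parameters if $\phi$ does.*

*Proof.* Let $T=\sum_{\mu\le\kappa}\phi_{[\mu]}$, and let $\kappa+\varepsilon$ be the least weight greater than $\kappa$. By Taylor's theorem, every $\zeta$-derivative of $(\phi-T)(\delta_\sigma\zeta)$ is $O(\sigma^{\kappa+\varepsilon})$ for $0<\sigma\le1$, locally uniformly in $\zeta$. The same holds after differentiating in parameters. Hence
$$g(\zeta)=\int_0^1\sigma^{-\kappa}(\phi-T)(\delta_\sigma\zeta)\,\frac{d\sigma}\sigma$$
is smooth on $H$. Put $\zeta=\delta_\rho\omega$ and rescale $\sigma$ in both integrals. This gives
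$$(I_\kappa\phi+g)(\zeta)=\rho^\kappa(I_\kappa\phi+g)(\omega)+\rho^\kappa\int_\rho^1\sigma^{-\kappa}T(\delta_\sigma\omega)\,\frac{d\sigma}\sigma .$$
The last term equals
$$\sum_{\mu<\kappa}\frac{\rho^\kappa\phi_{[\mu]}(\omega)-\phi_{[\mu]}(\zeta)}{\mu-\kappa}-\phi_{[\kappa]}(\zeta)\log\rho .$$
So the formula holds with $f=I_\kappa\phi+g+\sum_{\mu<\kappa}\phi_{[\mu]}/(\mu-\kappa)$, restricted to the hemisphere. This is the stated finite part. ∎

We say that a kernel $K$ has a **scale expansion** near a point of $D$ if there are smooth functions $g_\gamma(x,z)$ and smooth families $\Phi_\gamma(x;\cdot)\in\mathcal S(H)$, for $\gamma\in\Lambda$, with the following property. For every $l$ and all sufficiently large $N$,
$$K-\sum_{\gamma\le N}g_\gamma\,I_{\gamma-Q}\Phi_\gamma\quad\text{is }C^l\text{ in }(t,x,z)\text{ up to }t=0 .$$

**Proposition 4.** *Let $K$ be smooth on $([0,\infty)\times M^2)\setminus D$ and vanish there when $t=0$. Suppose $K$ has a scale expansion near each point of $D$. In case* (E) *the expansion may be given in any chart, with $z=x-y$. Then $K$ has the form* (2), *and locally*
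$$L\sim-\sum_\gamma g_\gamma\,(\Phi_\gamma)_{[\gamma-Q]}.\tag{6}$$
*In particular, all weights occurring in $L$ lie in $\Lambda-Q$.*

*If all $\Phi_\gamma$ vanish at $t=0$, one can take locally $\omega_0F\sim\sum\rho^\gamma g_\gamma f_\gamma$, where $f_\gamma$ is given by Lemma 3 for $I_{\gamma-Q}\Phi_\gamma$.*

*Proof.* We use two consequences of (1).

(i) If $N>l\max(m,w_1,\dots,w_n)$, every element of $\mathcal O^N$ is $C^l$ in $(t,x,z)$.

(ii) A smooth function of $(t,x,z)$, minus its Taylor terms of weight at most $N$, lies in $\mathcal O^{N+\varepsilon}$ for some $\varepsilon>0$.

Also, smooth functions of $(x,z)$ are smooth on $X_m$, because the $w_i$ are integers.

*Summation.* Work locally. By Borel's lemma, choose $F_1\in\mathcal A_\Lambda$ with $F_1\sim\sum\rho^\gamma g_\gamma f_\gamma$, and a smooth $L_1(t,x,z)$ with Taylor series (6). Put
$$G_1=K-\rho^{-Q}F_1-L_1\log\rho .$$
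Fix $l$. By Lemma 3 and (ii), for all large $N$ the function $G_1$ is the sum of a $C^l$ function and an element of $\mathcal O^{N-Q}$. By (i), $G_1$ is $C^l$. Thus $G_1$ is smooth in $(t,x,z)$.

*Vanishing at $t=0$.* Let $L_0=L_1|_{t=0}$ and $G_0=G_1|_{t=0}$, regarded as functions independent of $t$. On lb we have
$$0=\rho^{-Q}F_1+L_0\log\rho+G_0.\tag{7}$$
Expansions in $\rho^\sigma(\log\rho)^p$ are unique, so $L_0$ is flat at $z=0$. Set
$$L=L_1-L_0,\qquad G=G_1-G_0,\qquad F_2=F_1+\rho^Q(G_0+L_0\log\rho).$$
Then $L,G\in tC^\infty$. The term added to $F_1$ is smooth on $X_m$, so $F_2\in\mathcal A_\Lambda$. By (7), $F_2$ vanishes on lb. Taylor's formula in $\omega_0$ gives $F_2=\omega_0F$ with $F\in\mathcal A_\Lambda$.

If all $\Phi_\gamma$ vanish at $t=0$, then all $f_\gamma$ vanish at $\omega_0=0$. In that case (7) shows that $G_0$ is flat too, so $F_2$ and $F_1$ have the same expansion.

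*Changes of coordinates.* The form (2) and the weight condition on $L$ are preserved under multiplication by smooth matrices depending on $(x,y)$. This covers changes of frame and of density.

In case (E), consider a change $\tilde z=B(x,z)z$ with $B$ smooth and invertible. Then
$$(t,\tilde z)=\delta_\rho\big(\omega_0,\ B(x,\rho\omega')\omega'\big).$$
Hence $\tilde\omega$ and $c=\tilde\rho/\rho>0$ are smooth on $X_m$. The same holds for the inverse change, so $\mathcal A_\Lambda$ is unchanged. The weight condition is preserved because $\Lambda+\mathbb N_0\subset\Lambda$. The only new term in (2) is $L\log c$. It lies in $\rho^{-Q}\omega_0\mathcal A_\Lambda$, by (ii) and the weight condition.

*Patching.* Use a partition of unity in $(x,y)$, multiplied by a cutoff in $t$ that equals one near $t=0$. The part of $K$ supported away from $D$ is absorbed in $G$. ∎

By (ii), elements of $tC^\infty([0,\infty)\times M^2)$ have index set $\Sigma\times\{0\}$ at ff. So the index sets in Theorem 1 follow from (2) and the weight condition. It remains to verify the hypotheses of Proposition 4 for $h$, and to prove (3).

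## 3. Proof of Theorem 1 in case (E)

### The semigroup

The symbol
$$b=|\xi|^m\int_0^\infty e^{-sp_m^*}e^{-sp_m}\,ds$$
is positive definite and homogeneous of degree zero, and it satisfies $bp_m+p_m^*b=|\xi|^m$. Choose a positive invertible operator $B$ of order zero with principal symbol $b$. Gårding's inequality gives $\operatorname{Re}(BPu,u)\ge-C(Bu,u)$ for some $C$.

Therefore $P+C+1:H^m\to L^2$ is injective. It has index zero, since the linear homotopy from $p_m$ to $|\xi|^m$ is elliptic. By the Lumer–Phillips theorem, applied in the inner product $(B\cdot,\cdot)$, the operator $-P$ generates a strongly continuous semigroup.

By elliptic regularity, the domain of $P^k$ is the Sobolev space $H^{km}$. So $e^{-tP}$ is locally uniformly bounded on each $H^{km}$, and it acts on $C^\infty(M)$ smoothly in $t\ge0$.

### A parametrix

We use the standard symbol construction (compare [G, §4.2]), keeping track of all time derivatives. Let $S_*^\mu$ consist of the smooth $v(t,x,\xi)$ such that, for all $j,k\in\mathbb N_0$,
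$$\{t^j\partial_t^kv(t):t\ge0\}\quad\text{is bounded in }S_{1,0}^{\mu+m(k-j)}.$$
If $v\in S_*^{-N}$ and $N>n+l\max(m,1)$, then the kernel $(2\pi)^{-n}\int e^{iz\cdot\xi}v\,d\xi$ is $C^l$ up to $t=0$.

Take cutoffs $\varphi,\tilde\varphi$ supported in a trivializing chart, with $\tilde\varphi=1$ near $\operatorname{supp}\varphi$. Let $p$ be the symbol of $\tilde\varphi P\tilde\varphi$. For $\xi\ne0$ define $v_0=\varphi(x)e^{-tp_m}$, and for $0<\gamma\in\Lambda$ define
$$v_\gamma(t)=-\int_0^te^{-(t-s)p_m}\sum_{\substack{\gamma'+\gamma''+|\alpha|=\gamma\\ \gamma''<\gamma}}\frac1{\alpha!}\,\partial_\xi^\alpha p_{m-\gamma'}\,D_x^\alpha v_{\gamma''}(s)\,ds .$$
The sum is finite. By induction, $v_\gamma$ has $x$-support in $\operatorname{supp}\varphi$, all its derivatives decay exponentially in $t$ on $|\xi|=1$, and
$$v_\gamma(t,x,\xi/\lambda)=\lambda^\gamma v_\gamma(t/\lambda^m,x,\xi).\tag{8}$$

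Choose a radial $\psi\in C_c^\infty(\{1<|\xi|<2\})$ with $\int_0^\infty\psi(\lambda\xi)\,d\lambda/\lambda=1$ for $\xi\neq0$. Put
$$\chi(\xi)=\int_0^1\psi(\lambda\xi)\,\frac{d\lambda}\lambda .$$
Then $\chi=0$ for $|\xi|\le1$ and $\chi=1$ for $|\xi|\ge2$. By (8), $\chi v_\gamma\in S_*^{-\gamma}$. The usual asymptotic summation gives $v\in S_*^0$, with $x$-support in $\operatorname{supp}\varphi$, such that
$$v-\sum_{\gamma\le N}\chi v_\gamma\in S_*^{-N}\quad\text{for all }N.\tag{9}$$

Left composition $v\mapsto p\#v$ commutes with $t^j\partial_t^k$. The remainders in the composition formula depend continuously on $v$ in the symbol topologies [H, §18.1]. The composition formula therefore holds in the classes $S_*^\mu$, and the recursion gives
$$\partial_tv+p\#v\in\bigcap_\mu S_*^\mu.\tag{10}$$

Put $U(t)=\operatorname{Op}(v(t))\tilde\varphi$. Then $R_0=U(0)-\varphi$ is smoothing. Moreover
$$R(t):=(\partial_t+P)U(t)=\operatorname{Op}(\partial_tv+p\#v)\tilde\varphi+(1-\tilde\varphi)PU(t)$$
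has a smooth kernel on $[0,\infty)\times M^2$. For the first term this follows from (10), and for the second from pseudolocality of $P$. Duhamel's formula gives
$$U(t)-e^{-tP}\varphi=e^{-tP}R_0+\int_0^te^{-(t-s)P}R(s)\,ds .$$
The kernels $R_0(\cdot,y)$ and $R(s,\cdot,y)$ are smooth functions of $(s,y)$ with values in $C^\infty(M)$. So the right side has a smooth kernel on $[0,\infty)\times M^2$.

The kernel of $U(t)$ is smooth off $D$, and $\varphi$ was arbitrary. Hence $h$ is smooth off $D$. It vanishes there at $t=0$, because $e^{-0P}$ is the identity.

### The scale expansion

Take $\varphi=1$ near a given point. Define
$$\Phi_\gamma(x;t,z)=(2\pi)^{-n}\int e^{iz\cdot\eta}\,\psi(\eta)\,v_\gamma(t,x,\eta)\,d\eta .$$
This is a smooth family in $\mathcal S(H)$. For $t>0$, the definition of $\chi$, the substitution $\xi=\eta/\lambda$ and (8) give
$$(2\pi)^{-n}\int e^{iz\cdot\xi}\chi(\xi)v_\gamma(t,x,\xi)\,d\xi=I_{\gamma-n}\Phi_\gamma .$$
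By (9), $h$ has a scale expansion with $g_\gamma=1$. Proposition 4 now proves (2).

To compute $L$, suppose $mk+|\alpha|=\gamma-n$. The coefficient of $t^kz^\alpha$ in $\Phi_\gamma$ is
$$\frac{(2\pi)^{-n}}{k!\,\alpha!}\int\psi(\eta)\,(i\eta)^\alpha\,\partial_t^kv_\gamma(0,x,\eta)\,d\eta .$$
By (10), near the given point $\partial_t^kv(0)$ is a full symbol of $(-P)^k$. Its component $\partial_t^kv_\gamma(0)$ has degree $mk-\gamma=-n-|\alpha|$. The integrand is thus $\psi$ times a function homogeneous of degree $-n$, and the radial integral equals one. Now (6) gives (3). ∎

## 4. Proof of Theorem 1 in case (R)

Positive integer powers of $A$ satisfy the same hypotheses as $A$. Replacing $(A,r)$ by $(A^k,r/k)$ changes neither $P$ nor $m$, so we may assume $r<1$. Let $e_s$ be the kernel of $e^{-sA}$. We use two published results.

**The heat expansion of $A$** [DH, §§3–4]. Off the diagonal, $e_s=O(s^\infty)$ locally in $C^\infty$ as $s\to0$. Near the diagonal there are smooth families of Schwartz functions $\phi_j(x,\cdot)$ such that, for each $l$ and all large $N$,
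$$e_s=\sum_{j\le N}s^{(j-Q)/\nu}\phi_j(x,\delta_{s^{-1/\nu}}z)+R_N(s),\qquad\|R_N(s)\|_{C^l}=O(s^l).\tag{11}$$

We recall how this form arises. Dave and Haller show that $e_s$, extended by zero to $s<0$, is the kernel of a pseudodifferential operator of order $-\nu$ on the filtered manifold $M\times\mathbb R$, where $s$ has weight $\nu$. It is therefore smooth off $D$. Up to remainders of arbitrarily high differentiability, it is a sum of terms $q_j$, smooth for $(s,z)\ne0$ and homogeneous of degree $j-Q$, and of homogeneous polynomials times a logarithm.

Vanishing for $s<0$ forces the logarithmic terms to vanish. It also forces each $q_j|_{s<0}$ to be a polynomial, which we subtract. Then the $q_j$ and the remainders vanish for $s<0$. This gives the bound on $R_N$ and, by homogeneity, the Schwartz property of $\phi_j=q_j|_{s=1}$.

**Subordination** [P]. The function $\eta(s)=s^{-1}W(s^{-r})$ is a probability density on $(0,\infty)$ with Laplace transform $e^{-\lambda^r}$. By scaling and the spectral theorem,
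$$h(t,x,y)=\int_0^\infty W(ts^{-r})\,e_s(x,y)\,\frac{ds}s,\qquad t>0.\tag{12}$$

The extension of $\eta$ by zero has Fourier transform $e^{-(i\tau)^r}$, which decays rapidly. So this extension is smooth, and $\eta$ is flat at $0$. It follows that $W(\tau)=\tau^{-1/r}\eta(\tau^{-1/r})$ is a Schwartz function on $[0,\infty)$. Also $W(0)=0$.

We now split (12) at $s=1$.

For $s\ge1$, the kernels $e_s$ are bounded in $C^\infty(M^2)$. Every $t$-derivative of $W(ts^{-r})$, including the zeroth, is $O(s^{-r})$ locally uniformly in $t$. So this part of (12) lies in $tC^\infty([0,\infty)\times M^2)$.

Off the diagonal, the part $s\le1$ is smooth up to $t=0$ and vanishes at $t=0$, because $e_s=O(s^\infty)$.

Near the diagonal, insert (11) in the part $s\le1$. Since $\partial_t^kW(ts^{-r})=O(s^{-rk})$ and $r<1$, the remainder $R_N$ contributes a $C^l$ function, for any $l\ge1$. After the substitution $s=\lambda^\nu$, the $j$-th term contributes exactly $I_{j-Q}\Phi_j$, where
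$$\Phi_j(x;t,z)=\nu\,W(t)\,\phi_j(x,z)\in\mathcal S(H).$$
Thus $h$ has a scale expansion, and Proposition 4 completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

**(a)** Use Riemannian normal coordinates, so that $|z|=d$. Truncating (4) at a sufficiently high order leaves a remainder that is $O(s^l)$ in $C^l$ [BGV, Theorem 2.30]. The argument of §4 therefore gives a scale expansion with only even indices, in which
$$g_{2j}=u_j,\qquad\Phi_{2j}=2(4\pi)^{-n/2}\,W(t)\,e^{-|z|^2/4}.$$
These $\Phi_{2j}$ vanish at $t=0$, so Proposition 4 gives the formula for $\omega_0F$. Furthermore,
$$(\Phi_{2j})_{[2j-n]}=\frac2{(4\pi)^{n/2}}\sum_{\substack{k\ge1,\ i\ge0\\ rk+i=j-n/2}}\frac{(-t)^k}{k!\,\Gamma(-rk)}\,\frac{(-d^2/4)^i}{i!}.$$
Inserting this in (6) gives (5).

**(b)** The expansion at ff has no logarithm exactly when the Taylor series of $L$ vanishes. The factor $1/\Gamma(-rk)$ vanishes when $rk\in\mathbb N$. So a term of (5) can be nonzero only if $n$ and $2rk$ are both odd integers. This means that $(n,r)$ is resonant and $k$ is an odd multiple of $b/2$.

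Assume resonance and put $J_0=(n+a)/2$. Then $L$ is flat if and only if $V_J=0$ for every $J\in J_0+a\mathbb N_0$.

Suppose $u_{J_0}$ is flat. The transport equations [BGV, Theorem 2.26] express $u_{j+1}(x,y)$ as an integral of $\Delta_xu_j(\cdot,y)$, with smooth weights, along the geodesic from $y$ to $x$. Hence $u_j$ is flat for all $j\ge J_0$, and so $V_J=0$ for all $J\ge J_0$.

Conversely, suppose $V_{J_0}=0$. Put $u_j=0$ for $j<0$ and expand the exponential in (4). The right side becomes
$$(4\pi)^{-n/2}\sum_{J\in\mathbb Z}s^{J-n/2}V_J .$$
Each Taylor coefficient in $z$ of this expression is $s^{-n/2}$ times a formal Laurent series in $s$. The series (4) solves the heat equation formally, so
$$\Delta_xV_J=-(J+1-n/2)\,V_{J+1}.$$
Since $n$ is odd, the factor is never zero. Thus $V_J=0$ for all $J\ge J_0$. Inverting the definition of $V_J$ gives, as Taylor series,
$$u_{J_0}=\sum_{i\ge0}\frac{(d^2/4)^i}{i!}\,V_{J_0+i}=0 .$$

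**(c)** In the resonant case all weights in (5) lie in $a+\mathbb N_0$, and otherwise $L$ is flat. With Theorem 1 this gives the stated index set.

For minimality, restrict to $x=y$, where $\rho=t^{1/2r}$. It suffices to show that the following pairs occur for $(\Delta+c)^r$: the pair $(-n,0)$, the pair $(a,1)$ in the resonant case, and every $(2rk,0)$ with $2rk\notin\mathbb Z$.

The first occurs by Weyl's law.

By (5), the coefficient of $\rho^a\log\rho$ is a nonzero multiple of the $J_0$-th heat coefficient of $\Delta+c$, which is
$$\sum_{i=0}^{J_0}\frac{(-c)^i}{i!}\,u_{J_0-i}(x,x).$$
This is a nonzero polynomial in $c$, because $u_0(x,x)=\mathrm{Id}$.

For the remaining pairs we refine Anghel's non-vanishing argument. Let $Z_c(\sigma)$ be the meromorphic continuation of $\operatorname{Tr}(\Delta+c)^{-\sigma}$. If $2rk\notin\mathbb Z$, the diagonal expansion in [A] shows that the coefficient of $t^k$ in $\operatorname{Tr}e^{-t(\Delta+c)^r}$ is $(-1)^kZ_c(-rk)/k!$. This is a smooth real function of $c>0$.

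The identity $\partial_cZ_c(\sigma)=-\sigma Z_c(\sigma+1)$ holds for large $\operatorname{Re}\sigma$, and hence by continuation. For an integer $N>rk+n/2$ it gives
$$\partial_c^NZ_c(-rk)=rk(rk-1)\cdots(rk-N+1)\,\operatorname{Tr}(\Delta+c)^{rk-N}\ne0 .$$
By Rolle's theorem, $Z_c(-rk)$ vanishes for at most $N$ values of $c$. Taking the union over $k$, only countably many $c$ are excluded.

**(d)** Suppose $h$ is polyhomogeneous on $X_\mu$. Let $\rho_\mu$ define its front face. Choose $N$ so that $-N$ is smaller than the real part of every exponent in the front-face index set.

A smooth vector field on $M^2$ lifts to $\rho_\mu^{-1}$ times a smooth vector field tangent to ff. The lift of $\{x=y\}$ is disjoint from lb, and on it $\rho_\mu=t^{1/\mu}$. Hence, for every $j$,
$$\operatorname{Tr}\big(\Delta^je^{-t\Delta^r}\big)=O\big(t^{-(N+2j)/\mu}\big).$$
By Weyl's law, the left side is comparable to $t^{-(n+2j)/2r}$. Letting $j\to\infty$ gives $\mu\le2r$.

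Near the corner of $X_\mu$, use the coordinates $d$, $t/d^\mu$, $z/d$ and $x$. In the expansion at lb, the coefficient of $(t/d^\mu)^k$ is $d^{\mu k}\partial_t^kh(0,x,y)/k!$. By polyhomogeneity, each such coefficient is $O(d^{-N})$, with the same $N$ for all $k$.

On the other hand, (12) and (4) give, as $d\to0$,
$$\partial_t^kh(0,x,y)=\frac{(-1)^k}{\Gamma(-rk)}\int_0^\infty s^{-rk}e_s(x,y)\,\frac{ds}s=\frac{(-1)^k\,4^{rk}\,\Gamma(rk+n/2)}{\pi^{n/2}\,\Gamma(-rk)}\,\frac{u_0+o(1)}{d^{\,n+2rk}} .$$
The constant is nonzero whenever $rk\notin\mathbb N$, which holds for infinitely many $k$. For those $k$ we obtain $(\mu-2r)k\ge n-N$. Hence $\mu\ge2r$. ∎

## 6. Two remarks

**Logarithms can be invisible on the diagonal.** Theorem 1 contains information that the separate expansions on and off the diagonal do not display. On $\mathbb R/2\pi\mathbb Z$, let $P$ be the Fourier multiplier with a smooth positive symbol satisfying
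$$p(\xi)=\tfrac12\Big(|\xi|+\sqrt{\xi^2-4\operatorname{sgn}\xi}\Big)=|\xi|-\xi^{-1}-|\xi|^{-3}+\cdots\qquad(|\xi|\ge3).$$
By Poisson summation, $h(t,x,x)=(2\pi)^{-1}\int e^{-tp(\xi)}d\xi$ modulo $C^\infty([0,\infty))$. On the half-lines $\pm\xi\ge3$ we have $|\xi|=p\pm p^{-1}$, so the two Jacobians $1\mp p^{-2}$ add up to $2$. Thus $h(t,x,x)=1/(\pi t)$ modulo a smooth function, and there is no logarithm on the diagonal. Off the diagonal $h$ is smooth. Nevertheless, (3) shows that $L$ contains the term $tz^2/(2\pi)$.

**The sign of the logarithm.** On the diagonal, (5) gives the coefficient of $t^k\log t$ as
$$-\frac{(-1)^k\,(4\pi)^{-n/2}}{r\,k!\,\Gamma(-rk)}\,u_{rk+n/2}(x,x).$$
The diagonal theorem in the arXiv version of [A] prints the opposite sign. Our sign agrees with the computation for $r=1/2$ in that paper. It also agrees with the exact diagonal value of the kernel of $\exp\big(-t(-\partial_x^2+c)^{1/2}\big)$ on $\mathbb R$, which is
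$$\frac{\sqrt c}\pi K_1(t\sqrt c)=\frac1{\pi t}+\frac{c}{2\pi}\,t\log t+O(t).$$
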